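\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\B}{\mathfrak{B}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\rk}{\operatorname{rank}}
\newcommand{\cork}{\operatorname{corank}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\bn}{{\bf n}}

\title{Identities and divisors of the Brauer monoid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that if the Brauer monoid $\B_{n+5}$ belongs to the variety generated
by a finite semigroup $N$, then $\B_n$ divides $N$. The same holds, with $2$ in
place of $5$, for the partition monoid and for the monoid of binary relations.
We prove that neither of these two monoids, taken on $n$ points, satisfies all
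identities of $\B_m$ unless $m$ is exponential in $n$. As an application we
obtain two binary words which are separated by a nondeterministic automaton with
$n$ states, but by no two-way deterministic automaton with fewer than
$2^{\Omega(n)}$ states.
\end{abstract}

\section{Introduction}\label{sec:intro}

Equations describe a finite monoid in two ways: as relations between particular
generators, and as identities, which hold for all values of the variables. For
the Brauer monoid $\B_n$ of \cite{Br} the first description is well understood.
In particular, Maltcev and Mazorchuk \cite{MM} presented its singular part in
terms of idempotents which affect only two strands. The identities of $\B_n$ and
its relatives are harder to grasp, see \cite{ADV,Au,KV}.

By \cite{Au}, the Brauer monoids generate the pseudovariety of all finite
monoids. Given a finite monoid $M$, one can therefore ask two questions. For
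which $m$ does $M$ \emph{divide} $\B_m$, that is, occur as a quotient of a
subsemigroup? For which $m$ does $M$ satisfy all identities of $\B_m$? The
second condition only says that $M$ divides some direct power of $\B_m$, and in
general it is far weaker. For instance, all semilattices satisfy the identities
of $\B_2$.

The first question has recently become important outside semigroup theory. In
\cite{OA} it is shown that the monoid $\RR_n$ of binary relations divides $\B_m$
only if $m$ is exponential in $n$. This settles the problem of Sakoda and Sipser
\cite{SS} on two-way automata. That theorem concerns a single copy of $\B_m$ and
a language with infinitely many words.

In this paper we answer the second question, up to the value of the exponent,
for $\RR_n$, and we prove an exponential lower bound for the partition monoid
$\PP_n$. There are two independent ingredients.

The first is Theorem~\ref{th:prime}. It says that for each of the families
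$\B_n$, $\PP_n$ and $\RR_n$, membership in the variety generated by an
\emph{arbitrary} finite semigroup is equivalent to division, up to a bounded
shift of $n$. For non-abelian simple groups this holds with no shift, by a
theorem of Kov\'acs and Newman, see \cite[Section~7.4]{RS}. Related
irreducibility properties were studied for single semigroups in \cite{LRS}, and
for large pseudovarieties in \cite{MSW,AK}. For the Brauer monoid the shift
cannot be omitted.

The second is an obstruction to simulating $\PP_n$ by Brauer diagrams. Together
with Theorem~\ref{th:prime} it gives our main result, Theorem~\ref{th:main}: if
$\PP_n$ satisfies all identities of $\B_m$, then $m\geq 2^{\Omega(n)}$. From
\cite{OA} we borrow the control of supports in local submonoids, the use of
chains of idempotents, and the plan of gaining a factor $2$ from a bounded number
of points. The gain in \cite{OA} comes from $O(k)$ generators which produce a
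chain of $k^2$ idempotents. In $\PP_k$ such chains have length at most $k$, so a
different mechanism is needed. We show that an economical simulation would be
nearly a tensor power, and then trap its strands in a cubic graph. This takes up
Section~\ref{sec:main}. The constant which we obtain in the exponent is very
small.

Section~\ref{sec:appl} contains applications. We treat $\RR_n$, and deduce that
the exponential gap between nondeterministic and two-way deterministic automata
is already witnessed by \emph{two words} (Corollary~\ref{cor:words}). Even for
one-way automata, Demaine, Eisenstat, Shallit and Wilson obtained only a
quadratic gap of this kind and asked for better bounds
\cite[Open Problem~3]{DESW}. We give no useful bound on the lengths of our words,
so nothing follows about space-bounded Turing machines.

\section{Preliminaries about $\B_n$}\label{sec:prelim}

Let $\bn=\{1,\dots,n\}$ and $\bn'=\{1',\dots,n'\}$ be the sets of \emph{left} and
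\emph{right} points. The monoid $\PP_n$ consists of all partitions of
$\bn\cup\bn'$. To multiply, one concatenates the diagrams and records which outer
points are connected. The submonoid $\B_n$ consists of the partitions into
two-element blocks. As in \cite{MM}, such a block is a \emph{line} if it meets
both sides, and a left or right \emph{bracket} otherwise. For $a\in\B_n$ we write
$\rk a$ for the number of lines, and put $\cork a=n-\rk a$. The corank of a
product is at least that of each factor. The monoid $\RR_n$ consists of all
binary relations on $\bn$. All products are read from left to right.

We think of the elements of $\bn$ as \emph{wires}. In $\PP_n$, to \emph{cut} the
wire $i$ is to replace the line $\{i,i'\}$ of the identity by two singletons. To
\emph{join} $i$ and $j$ is to merge the lines $\{i,i'\}$ and $\{j,j'\}$. Cuts,
joins and permutations generate $\PP_n$, see \cite{Ea}. In $\RR_n$, to cut $i$ is
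to delete $(i,i)$ from the identity, and the \emph{arc} $i\to j$ is the identity
with $(i,j)$ added. For $A\subset\bn$ let $\PP_A$ be the submonoid of partitions
containing the block $\{i,i'\}$ for all $i\notin A$. For $k\leq n$ we regard
$\B_k$, $\PP_k$ and $\RR_k$ as the submonoids acting on the first $k$ wires.

For $a,b\in\B_m$ let $d(a,b)$ be the number of blocks of $a$ which are not blocks
of $b$. The \emph{support} $\supp a$ is the set of all $i$ such that $\{i,i'\}$
is not a line of $a$. Thus $\cork a\leq|\supp a|=d(1,a)$. The elements supported
in a given set form a submonoid, and coranks add in a product of elements with
pairwise disjoint supports. Parts (ii) and (iii) below are essentially contained
in \cite{OA}.

\begin{lemma}\label{lm:basic}
Let $a,b,x,y,e\in\B_m$, where $e$ is an idempotent of rank $r$.
\begin{enumerate}[(i)]
\item The function $d$ is a metric, $d(xay,xby)\leq d(a,b)$, and
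$|\rk a-\rk b|\leq d(a,b)$.
\item There is an isomorphism $e\B_me\to\B_r$ which preserves ranks and
distances. For every set $J$ there is a set $J'$ with $|J'|\leq|J|$ such that the
image of $eae$ is supported in $J'$ whenever $a$ is supported in $J$.
\item $d(1,e)\leq 2\cork e$.
\item For every set $Z$ there is $a^\circ$, supported in $(\supp a)\setminus Z$,
with $d(a,a^\circ)\leq 2|Z\cap\supp a|$.
\end{enumerate}
\end{lemma}

\begin{proof}
The number $d(a,b)$ is half the size of the symmetric difference of the two sets
of blocks. Blocks of $xay$ are given by disjoint paths, and a path survives in
$xby$ unless it uses a block of $a$ which is not in $b$. This gives (i).

Since $e^2=e$, the brackets in the middle of the product $e\cdot e$ connect the
right end of each line of $e$ with its left end. Hence $e\B_me$ consists of the
diagrams containing all brackets of $e$. Deleting these brackets, and giving both
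ends of each line of $e$ the same number, yields the isomorphism in (ii). For
$J'$ take the lines of $e\cdot1\cdot e$ whose paths use a line $\{i,i'\}$,
$i\in J$, of the middle factor. The same observation shows that $\{i,i'\}$ is a
line of $e$ if neither $i$ nor $i'$ lies in a bracket, which gives (iii).

For (iv), delete the blocks which contain $i$ or $i'$ with $i\in Z\cap\supp a$,
insert the lines $\{i,i'\}$ for these $i$, and pair the remaining free points
arbitrarily.
\end{proof}

\section{Identities and division}\label{sec:prime}

\begin{theorem}\label{th:prime}
Let $\mathbf V$ be the variety generated by finite semigroups $N_1,\dots,N_k$.
\begin{enumerate}[(i)]
\item If $\B_{n+5}\in\mathbf V$, then $\B_n$ divides some $N_i$.
\item If $\PP_{n+2}\in\mathbf V$, then $\PP_n$ divides some $N_i$.
\item If $\RR_{n+2}\in\mathbf V$, then $\RR_n$ divides some $N_i$.
\end{enumerate}
\end{theorem}

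In particular, a semigroup generating a variety which contains $\B_{n+5}$ has at
least $(2n-1)!!$ elements. The proof needs two lemmas. The first says that any
two distinct elements can be used as a switch.

\begin{lemma}\label{lm:switch}
Let $\alpha\neq\beta$ be elements of $\PP_n$ (respectively $\RR_n$). Add at least
two further wires, and let $\zeta$ cut the first $n$ wires. After possibly
interchanging $\alpha$ and $\beta$, the following holds. For any two further
wires $a\neq b$ there are $x,y$ such that $x\beta y=\zeta$, while $x\alpha y$ is
the product of $\zeta$ and the join of $a$ and $b$ (respectively the arc
$a\to b$).
\end{lemma}

\begin{proof}
We let $x$ begin, and $y$ end, with $\zeta$. For partitions we may assume that
two points $p,q$ lie in one block of $\alpha$ but not of $\beta$. Join $p$ to the
wire $a$ and $q$ to the wire $b$, doing this in $x$ for a left point and in $y$
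for a right point. For relations we may assume that
$(p,q)\in\alpha\setminus\beta$. Put the arc $a\to p$ into $x$ and the arc
$q\to b$ into $y$.
\end{proof}

Let $(M_0,M)$ be one of the pairs $(\B_n,\B_{n+5})$, $(\PP_n,\PP_{n+2})$,
$(\RR_n,\RR_{n+2})$.

\begin{lemma}\label{lm:series}
There are idempotents $\varepsilon\neq\varepsilon'$ in $M$, with
$\varepsilon\varepsilon'\varepsilon=\varepsilon'$, which have the following
property. Given $r$ pairs of distinct elements of $M_0$, one can name the members
of the $i$-th pair $\alpha_i,\beta_i$ and find $x_0,\dots,x_r\in M$ so that the
product $x_0z_1x_1\cdots z_rx_r$
\begin{enumerate}[(a)]
\item equals $\varepsilon'$ if $z_i=\beta_i$ for all $i$;
\item lies in the maximal subgroup of $\varepsilon$ if $z_i=\alpha_i$ for one
$i$ and $z_j=\beta_j$ for all $j\neq i$.
\end{enumerate}
\end{lemma}

\begin{proof}
For partitions and relations, let $a,b$ be the two further wires. Cut $b$, apply
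the $r$ switches of Lemma~\ref{lm:switch} one after another, cut $a$, and
interchange $a$ and $b$. We take for $\varepsilon$ the element which cuts all
wires except $a$, and for $\varepsilon'$ the element which cuts all wires.

For Brauer diagrams we first let the number of wires vary from place to place. We
draw two curves. The curve $A$ starts at the left point $1$, passes through
$z_1,\dots,z_r$, turns, and runs back alongside them to the left point $2$. The
curve $B$ starts at the right point $1'$, runs alongside $z_r,\dots,z_1$, turns,
and passes through $z_1,\dots,z_r$ to the right point $2'$.

The passage through $z_i$ is arranged as follows. Choose a block $\{p,q\}$ of
$\alpha_i$ which is not in $\beta_i$, and let $\{p,\bar p\}$ and $\{q,\bar q\}$
be blocks of $\beta_i$. Lead $A$ through $\{p,\bar p\}$ and $B$ through
$\{q,\bar q\}$, going from left to right if the block is a line. If the block is
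a bracket, this takes one extra wire alongside $z_i$. Close up the remaining
$2n-4$ points of $z_i$ in pairs, which takes at most one more wire. Together with
the two returning wires, at most five wires run alongside $z_i$.

If all $z_i$ equal $\beta_i$, we get the brackets $\{1,2\}$ and $\{1',2'\}$. If
one $\beta_i$ is replaced by $\alpha_i$, then $p$ is connected with $q$, and
hence $\bar p$ with $\bar q$. The two halves of $A$ are then connected with the
two halves of $B$, and we get a permutation of two wires.

All cross-sections of this picture are even and at most $n+5$. If $n$ is even,
add one line running through the whole picture. Fill up the cross-sections to
$n+5$ with closed loops, and with the same fixed brackets at both outer ends. Let
$\varepsilon$ and $\varepsilon'$ be the identity on two wires and the diagram
$\{\{1,2\},\{1',2'\}\}$, filled up in this way.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:prime}]
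Suppose that $M_0$ divides none of the $N_i$. We construct an identity of
$\mathbf V$ which fails in $M$. Regard $M$ as an alphabet, and let
$\varphi:M^+\to M$ be the evaluation of words. Let $\rho_1,\dots,\rho_r$ be all
homomorphisms from $M^+$ to the semigroups $N_1,\dots,N_k$, and put
$\rho=(\rho_1,\dots,\rho_r)$.

For each $i$ there are words $u_i,v_i\in M_0^+$ with $\rho_i(u_i)=\rho_i(v_i)$
and $\varphi(u_i)\neq\varphi(v_i)$, since otherwise $M_0$ would be a quotient of
$\rho_i(M_0^+)$. Apply Lemma~\ref{lm:series} to these $r$ pairs, naming the words
so that $\varphi(v_i)=\beta_i$. Let $w=x_0v_1x_1\cdots v_rx_r$, and let $w_i$ be
obtained from $w$ by replacing $v_i$ with $u_i$. Then $\rho_i(w)=\rho_i(w_i)$ and
$\varphi(w)=\varepsilon'$, while $\varphi(w_i)$ lies in the maximal subgroup $G$
of $\varepsilon$.

Consider the finite semigroup $H=\rho(\varphi^{-1}(G))$. Taking a power of a word
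which maps into the minimal ideal of $H$, we find a word $e$ such that
$\varphi(e)=\varepsilon$ and $\rho(e)$ is an idempotent of that ideal. Then
$\rho(e)H\rho(e)$ is a group. Choose a positive integer $\omega$ such that all
$\omega$-th powers in $N_1,\dots,N_k$ are idempotent. For every $i$ we get
\[
\rho_i\bigl((ewe)^\omega\bigr)=\rho_i\bigl((ew_ie)^\omega\bigr)=\rho_i(e).
\]
So $(ewe)^\omega=e$ is an identity of $\mathbf V$. Under $\varphi$ its two sides
take the different values $\varepsilon'$ and $\varepsilon$.
\end{proof}

Some shift is necessary in (i). For $n\geq3$, identifying the elements of minimal
rank which have the same right brackets gives a non-trivial congruence on $\B_n$.
So does identifying those with the same left brackets, and these two congruences
intersect trivially. Thus $\B_n$ lies in the variety generated by two smaller
monoids.

\section{Main result}\label{sec:main}

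\begin{theorem}\label{th:main}
There is an absolute constant $c$ with the following property. If $n\geq3$ and
$\PP_n$ satisfies all identities of $\B_m$, then
$m\geq2^{\lfloor(n-3)/c\rfloor}$.
\end{theorem}

In view of Theorem~\ref{th:prime} we have to study divisors of $\B_m$. A
\emph{model} of a monoid $M$ is a subsemigroup $S$ of some $\B_m$ with a
surjective homomorphism $\varphi:S\to M$. We call $a\in S$ a \emph{lift} of
$\varphi(a)$. The \emph{gap} of the model is the least distance between lifts of
distinct elements. The model is \emph{reduced} if all lifts of invertible
elements are permutations. In that case $S$ contains the identity of $\B_m$ and
the inverses of these lifts.

\begin{lemma}\label{lm:reduce}
Let $S$ be a model of $M$ with gap $D$, let $\varepsilon\in M$ be an idempotent,
and let $e$ be an idempotent lift of $\varepsilon$ of least possible rank $r$.
Then $eSe\subset e\B_me\cong\B_r$ is a reduced model of
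$\varepsilon M\varepsilon$ with gap at least $D$.
\end{lemma}

\begin{proof}
If $a\in eSe$ lifts an invertible element of $\varepsilon M\varepsilon$, then
some power of $a$ is an idempotent lift of $\varepsilon$. Hence $\rk a\geq r$.
The rest follows from Lemma~\ref{lm:basic}(ii).
\end{proof}

\begin{lemma}\label{lm:chain}
Let $S'$ be a subsemigroup of a model with gap at least $D$. Let
$\varepsilon_0,\dots,\varepsilon_j\in\varphi(S')$ be distinct idempotents with
$\varepsilon_i\varepsilon_{i+1}\varepsilon_i=\varepsilon_{i+1}$, and let
$e_0\in S'$ be an idempotent lift of $\varepsilon_0$. Then $S'$ contains an
element of corank at least $\cork e_0+jD/2$.
\end{lemma}

\begin{proof}
Let $e_{i+1}$ be an idempotent power of $e_ibe_i$, where $b\in S'$ lifts
$\varepsilon_{i+1}$. Then $e_{i+1}$ lifts $\varepsilon_{i+1}$.
Lemma~\ref{lm:basic}(iii), applied in $e_i\B_me_i$, gives
$D\leq d(e_i,e_{i+1})\leq2(\rk e_i-\rk e_{i+1})$.
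\end{proof}

The next lemma is the source of the obstruction. A \emph{network} is a finite
connected bipartite multigraph, with \emph{left} and \emph{right} vertices, each
having one or three numbered ports. An edge joins a port of a left vertex to a
port of a right vertex. Every port lies on exactly one edge, with two exceptions:
the \emph{input}, which is a port of a right vertex, and the \emph{output}, which
is a port of a left vertex. We count the input and the output as two dangling
edges. The \emph{size} of a network is its number of edges.

A \emph{wiring} on a finite set $T$ of \emph{tokens} consists of four partial
matchings: one on $T\times\{1,\dots,k\}$ for each of the two sides and each
$k\in\{1,3\}$. Tokens travel along edges unchanged. A token $x$ arriving at the
port $i$ of a vertex leaves as $y$ through the port $o$ if $(x,i)$ is matched
with $(y,o)$, and stops if $(x,i)$ is unmatched. The \emph{transmission} of a
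network is the number of tokens which, entering at the input, leave through the
output.

\begin{lemma}\label{lm:trap}
For every $\delta>0$ there is $L$ such that every wiring, on any set $T$, admits
a network of size at most $L$ and transmission at most $\delta|T|$.
\end{lemma}

The proof folds a walk into a cycle, an idea familiar from traps for automata in
graphs \cite{Ro}. The point here is that $L$ does not depend on $T$.

\begin{proof}
Let $\ell\geq2$ be a large absolute constant, fixed below, and put
$\theta=1/(2\cdot4^\ell)$. We first find a network of size at most $4\ell$ and
transmission at most $(1-\theta)|T|$. Suppose that there is none.

Any given port of a three-port vertex is the input or the output of a network of
size $5$. Hence, at each such port, all but at most $\theta|T|$ tokens are
matched to a different port. A \emph{run} is a sequence
\[
x_0,\ (i_1,o_1),\ x_1,\ \dots,\ (i_{2\ell},o_{2\ell}),\ x_{2\ell}
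\]
in which $i_k\neq o_k$, and $(x_{k-1},i_k)$ is matched with $(x_k,o_k)$ at a
three-port vertex. This vertex is right for odd $k$ and left for even $k$. A run
is determined by $x_0$ and its \emph{entry word} $i_1\cdots i_{2\ell}$. It is
also determined by $x_{2\ell}$ and its \emph{exit word} $o_1\cdots o_{2\ell}$.
The same holds for initial parts of runs, so at most $3^{k-1}$ parts with $k-1$
steps end in a given token. Therefore at most $\theta9^\ell|T|$ choices of $x_0$
and an entry word first fail at step $k$. Since $2\ell\theta\leq1/4$, there are
at least $\frac34\,9^\ell|T|$ runs.

Call a run \emph{good} if its pairs $(i_k,o_k)$ with $k$ odd include all of
$(1,2)$, $(2,3)$, $(3,1)$, or all of $(2,1)$, $(3,2)$, $(1,3)$. Up to a cyclic
renumbering of the ports, a run which is not good misses $(1,2)$ and one of
$(1,3)$, $(3,2)$, $(2,1)$. Looking only at odd steps, we see that in the first
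case $1$ is never an entry. In the second case $2$ is never an exit. In the third
case $3$ is the entry at least $\ell/2$ times, or the exit at least $\ell/2$
times. By the law of large numbers, the proportion of words with any of these
properties tends to $0$ as $\ell$ grows. So we can fix $\ell$, independently of
the wiring, such that there are at least $\frac12\,9^\ell|T|$ good runs.

There are at most $36^\ell$ possible pairs of entry and exit words, so at least
$\theta|T|$ good runs share both words. Among the three pairs which make them
good, let $(a,b)$ occur first, at step $k$. Then $(c,a)$ occurs at an odd step
$k'>k$, where $\{a,b,c\}=\{1,2,3\}$. Take three-port vertices
$v_k,\dots,v_{k'-1}$, alternately right and left, and put $v_{k'}=v_k$. For
$k\leq h<k'$ join the port $o_h$ of $v_h$ to the port $i_{h+1}$ of $v_{h+1}$. Let
the port $a$ of $v_k$ be the input, and the free port of $v_{k+1}$ the output.
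Close all other free ports with one-port vertices. This network has size at most
$4\ell$. Our runs have pairwise distinct tokens $x_{k-1}$, and each of these goes
round the cycle and leaves through the input. The transmission is thus at most
$(1-\theta)|T|$, a contradiction.

Now we iterate. Let $\Lambda$ be a network, and let $T'$ be the set of its
passages from the input to the output. Attach a copy of $\Lambda$ to each port of
a vertex, by its input if the vertex is left and by its output if it is right.
Follow a token from the moment it emerges from a passage until it enters a
passage again. This defines a wiring on $T'$. Let $\Gamma$ be a network of size
at most $4\ell$ whose transmission for this wiring is at most $(1-\theta)|T'|$.
Replace every edge of $\Gamma$, including the dangling ones, by a copy of
$\Lambda$. For the original wiring, the resulting network has the transmission
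just bounded, and its size is at most $4\ell$ times that of $\Lambda$. After $h$
rounds we have size at most $(4\ell)^h$ and transmission at most
$(1-\theta)^h|T|$.
\end{proof}

Let $S\subset\B_m$ be a reduced model of $\PP_K$. For $J\subset\{1,\dots,m\}$ and
$A\subset\{1,\dots,K\}$ put
\[
S(J,A)=\{a\in S:\ \supp a\subset J,\ \varphi(a)\in\PP_A\}.
\]
We say that $J$ \emph{carries} $A$ if $\varphi(S(J,A))=\PP_A$. We write
$\kappa(J,A)$ for the largest corank in $S(J,A)$. If $g\in S$ is a permutation,
then $g^{-1}S(J,A)g=S(Jg,A\varphi(g))$.

\begin{proposition}\label{pr:carrier}
There is an absolute constant $K$ such that, in a reduced model of $\PP_K$ with
gap at least $D>0$, every set which carries $\{1,2\}$ has more than $36D$
elements.
\end{proposition}

\begin{proof}
Take $L$ from Lemma~\ref{lm:trap} for $\delta=1/400$, and put $N=L+4$. Let
$0<\eta<1$ be small in terms of $N$; it will be fixed at the end. Put
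\[
j_0=\lceil1/\eta\rceil,\qquad h=\lceil36N/\eta\rceil+1,\qquad K=j_0N^h.
\]
Suppose that the statement fails. By conjugation, every pair of wires is then
carried by a set of size at most $36D$. We call such sets \emph{links}. If
$J_1,\dots,J_k$ carry $A_1,\dots,A_k$, then their union together with $k-1$ links
carries $A_1\cup\dots\cup A_k$. Indeed, a set of transpositions forming a
connected graph generates the symmetric group, and the remaining cuts and joins
are obtained by conjugation.

\medskip
{\bf Step~1: the choice of scale.} For $2\leq j\leq K$ define
\[
\Phi(j)=\min\bigl\{|J|-\tfrac18\kappa(J,A):\ |A|=j,\ J\text{ carries }A\bigr\}.
\]
Using links we get $0\leq\Phi(j)\leq36jD$. Hence some $j=j_0N^i$ with
$0\leq i<h$ satisfies
\begin{equation}\label{eq:scale}
\Phi(Nj)\geq N\Phi(j)-E,\qquad\text{where }E=\eta jD.
\end{equation}
Otherwise $\Phi(j)/j$ would drop by more than $\eta D/N$ at each of $h$ steps.
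Fix this $j$ and note that $E\geq D$. From now on, the constants in $O(E)$ depend
only on $N$.

Let $J$ and $A$ attain $\Phi(j)$, and put $\lambda=|J|$ and
$\kappa=\kappa(J,A)$. Since $\kappa\leq\lambda$, we have
$\lambda\leq\frac87\Phi(j)\leq42jD$. Choose $t\in S(J,A)$ of corank $\kappa$.
Multiplying $t$ by a suitable element of $S(J,A)$, we may assume that
$\varphi(t)$ cuts all wires of $A$.

We draw two consequences of \eqref{eq:scale}. The first is immediate: if $U$
carries a set $A^*$ of $Nj$ wires, then
\begin{equation}\label{eq:corank}
|U|\leq N\lambda+O(E)\quad\text{implies}\quad\kappa(U,A^*)\leq N\kappa+O(E).
\end{equation}
For the second, let $g_0,\dots,g_{N-1}\in S$ be permutations such that the sets
$A\varphi(g_i)$ are disjoint. We claim that
\begin{equation}\label{eq:overlap}
o:=N\lambda-\Bigl|\bigcup_iJg_i\Bigr|=O(E).
\end{equation}
By Lemma~\ref{lm:basic}(iv), the elements $g_i^{-1}tg_i$ can be given disjoint
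supports by changes of total distance at most $2o$. By Lemma~\ref{lm:basic}(i),
their product therefore has corank at least $N\kappa-4o$. Adding $N-1$ links to
$\bigcup_iJg_i$, we obtain
\[
\Phi(Nj)\leq N\lambda-o+36ND-\tfrac18(N\kappa-4o)=N\Phi(j)-\tfrac12o+36ND.
\]
Now \eqref{eq:overlap} follows from \eqref{eq:scale}.

\medskip
{\bf Step~2: coordinates.} Choose disjoint ordered sets
$A_0=A,A_1,\dots,A_{N-1}$ of $j$ wires each. We call them \emph{slots}, and
denote their union by $A^*$. For $i\geq1$ let $g_i$ be a lift of the
order-preserving interchange of $A_0$ and $A_i$. The union of $J$, $Jg_i$ and a
link carries $A_0\cup A_i$. So this interchange also has a lift $w_i$ supported
in that union, and $w_i$ is a permutation because the model is reduced. Put
$w_0=1$ and $J_i=Jw_i$.

By \eqref{eq:overlap}, any two of the sets $J_i$ have $O(E)$ common elements. For
$i\geq1$ the set $J_i$ lies in the union just considered, and it has the same
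size as $Jg_i$. Hence these two sets differ in $O(E)$ elements. It follows that
$w_i$ is supported in $J_0\cup J_i$, up to $O(E)$ elements.

Removing $O(E)$ elements from $J$, we thus obtain a set $T$ such that
\begin{itemize}
\item the sets $T_i=Tw_i$ are pairwise disjoint;
\item $w_k$ fixes $T_i$ pointwise whenever $i\notin\{0,k\}$.
\end{itemize}
We identify $T_i$ with $T$ by means of $w_i$. For distinct $a,b,c\geq4$, the
permutation
\[
g_{abc}=(w_1^{-1}w_a)(w_2^{-1}w_b)(w_3^{-1}w_c)
\]
then maps $T_1,T_2,T_3$ onto $T_a,T_b,T_c$, respecting the identifications.
Likewise $\varphi(g_{abc})$ maps $A_1,A_2,A_3$ onto $A_a,A_b,A_c$, preserving
the order.

\medskip
{\bf Step~3: a network of diagrams.} Put $t_i=w_i^{-1}tw_i$. Consider the
partition which joins, for each $k$, the $k$-th wires of $A_1$, $A_2$ and $A_3$.
Let $y$ be a lift of it supported in the union of $J_1,J_2,J_3$ and two links.
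Put
\[
y_{\rm l}=t_1t_2t_3\,y,\qquad y_{\rm r}=y\,t_1t_2t_3.
\]
By Lemma~\ref{lm:basic}(iv) there are diagrams $t^\circ$, $y_{\rm l}^\circ$,
$y_{\rm r}^\circ$ at distance $O(E)$ from $t$, $y_{\rm l}$, $y_{\rm r}$, with the
first supported in $T$ and the other two in $T_1\cup T_2\cup T_3$. They need not
belong to $S$. Put $t_i^\circ=w_i^{-1}t^\circ w_i$.

The right brackets of $t^\circ$ and $y_{\rm l}^\circ$ give matchings for left
vertices, and the left brackets of $t^\circ$ and $y_{\rm r}^\circ$ give matchings
for right vertices. For this wiring on $T$, Lemma~\ref{lm:trap} provides a
network of size at most $L$ and transmission
\begin{equation}\label{eq:tau}
\tau\leq\lambda/400\leq42jD/400.
\end{equation}

Assign distinct slots from $4,\dots,N-1$ to the edges of the network. Let $p$ be
the slot of the input and $q$ that of the output. To a one-port vertex whose edge
has slot $a$, assign $t_a$. To a three-port vertex whose ports have slots
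$a,b,c$, assign $g_{abc}^{-1}y_{\rm l}g_{abc}$ or $g_{abc}^{-1}y_{\rm r}g_{abc}$,
according to its side. Let $X$ be the product, in any order, of the elements
assigned to left vertices and of the $t_i$ for all unused slots $i$. Define $Y$
in the same way from the right vertices, and put $W=XY\in S$.

Define $X^\circ$, $Y^\circ$ and $W^\circ$ by the same formulas from $t^\circ$,
$y_{\rm l}^\circ$ and $y_{\rm r}^\circ$. Then $d(W,W^\circ)=O(E)$. The factors of
$X^\circ$ have disjoint supports and occupy all slots except $p$. Those of
$Y^\circ$ have disjoint supports and occupy all slots except $q$. By Step~2, the
paths in the product $X^\circ Y^\circ$ follow the motion of tokens in the
network. When a token stops, its path runs to the outer boundary, but not to the
right end of the slot $q$. Hence $W^\circ$ has exactly $\tau$ lines from $T_p$ to
$T_q'$.

Let $U$ be the union of all $J_i$, of the supports of all factors of $W$, and of
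$N-1$ links, chosen so that $U$ carries $A^*$. Then $|U|\leq N\lambda+O(E)$, so
\eqref{eq:corank} applies. Moreover, $W$ and all $t_i$ belong to $S(U,A^*)$.

\medskip
{\bf Step~4: two estimates for the corank of $W$.} The network is connected. So,
within $A^*$, the partition $\varphi(W)$ connects the $k$-th left point of $A_p$
with the $k$-th right point of $A_q$ for each $k$, and all its other blocks are
singletons. Multiply $W$ by a lift in $S(U,A^*)$ of the interchange of $A_p$ and
$A_q$, and take an idempotent power $e_0$. Then $\varphi(e_0)$ cuts all slots
except $A_p$, and $\cork e_0\geq\cork W$. Cutting the $j$ wires of $A_p$ one at a
time gives a chain as in Lemma~\ref{lm:chain}. Together with \eqref{eq:corank}
this yields
\begin{equation}\label{eq:upper}
\cork W\leq N\kappa-jD/2+O(E).
\end{equation}

For the opposite estimate, note that $t_1t_2t_3$ has corank at least
$3\kappa-O(E)$, and hence so do $y_{\rm l}^\circ$ and $y_{\rm r}^\circ$. The
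factors of $t_p^\circ X^\circ$ have disjoint supports and occupy all $N$ slots,
and the same is true for $Y^\circ t_q^\circ$. Therefore
\begin{equation}\label{eq:sides}
\cork(t_p^\circ W^\circ)\geq N\kappa-O(E),\qquad
\cork(W^\circ t_q^\circ)\geq N\kappa-O(E).
\end{equation}
On the other hand, applying \eqref{eq:corank} to $t_pWt_q$ gives
\begin{equation}\label{eq:both}
\cork(t_p^\circ W^\circ t_q^\circ)\leq N\kappa+O(E).
\end{equation}

For $a\in\{1,t_p^\circ\}$ and $b\in\{1,t_q^\circ\}$, let $\nu(a,b)$ be the number
of lines of $aW^\circ b$ whose paths avoid the $\tau$ lines of $W^\circ$ from
$T_p$ to $T_q'$. Thus $0\leq\rk(aW^\circ b)-\nu(a,b)\leq\tau$. Such a path cannot
meet both the left points $T_p$ and the right points $T_q'$ of $W^\circ$. So
$\nu(a,b)$ is the sum of a function of $a$ and a function of $b$. Consequently,
\[
\cork W^\circ+\cork(t_p^\circ W^\circ t_q^\circ)\geq
\cork(t_p^\circ W^\circ)+\cork(W^\circ t_q^\circ)-2\tau.
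\]
By \eqref{eq:sides} and \eqref{eq:both} we get
$\cork W\geq N\kappa-2\tau-O(E)$. Comparing this with \eqref{eq:upper} and using
\eqref{eq:tau}, we find
\[
\tfrac12\,jD\leq\tfrac{84}{400}\,jD+O(\eta jD).
\]
The implied constant depends only on $N$, so for sufficiently small $\eta$ this
is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Take $K$ from Proposition~\ref{pr:carrier} and put $c=K+2$. By
Theorem~\ref{th:prime}, the monoid $\PP_{n-2}$ has a model $S\subset\B_m$. For
$1\leq k\leq n-2$ let $d_k$ be the gap of the model $\varphi^{-1}(\PP_k)$ of
$\PP_k$. Since $1\leq d_k\leq m$, it is enough to prove that
$d_{k+c}\leq d_k/2$ whenever $k+c\leq n-2$.

We work in the model of $\PP_{k+c}$. Choose lifts $u,v$ of distinct elements of
$\PP_k$ with $d(u,v)=d_k$. Call $K$ of the $c$ further wires \emph{main} and the
other two \emph{auxiliary}. Let $\varepsilon$ cut all wires which are not main,
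so that $\varepsilon\PP_{k+c}\varepsilon\cong\PP_K$.

Cut the auxiliary wires and interchange them with the first two main wires. Apply
a switch from Lemma~\ref{lm:switch} to each of the six pairs among these four
wires, and cut the auxiliary wires again. By setting the switches suitably we
obtain any given $\gamma\in\PP_2\subset\PP_K$. Lift each switch to $u$ or $v$,
and fix lifts of all the other factors. This gives lifts $z_\gamma$ of all
$\gamma\in\PP_2$ whose pairwise distances are at most $6d_k$.

Now pass to the reduced model $eSe$ of $\PP_K$ given by Lemma~\ref{lm:reduce}.
Its gap is at least $d_{k+c}$, and in it $ez_1e$ is invertible. The element
$(ez_\gamma e)(ez_1e)^{-1}$ lifts $\gamma$, and by Lemma~\ref{lm:basic} its
support has at most $6d_k$ elements. The monoid $\PP_2$ is generated by a
transposition, a cut and a join. Hence $\{1,2\}$ is carried by a set of at most
$18d_k$ elements. Proposition~\ref{pr:carrier} gives $18d_k>36d_{k+c}$, as
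required.
\end{proof}

\section{Applications}\label{sec:appl}

\subsection{Binary relations}

\begin{theorem}\label{th:relations}
If $n\geq3$ and $\RR_n$ satisfies all identities of $\B_m$, then
$m\geq2^{\lfloor(n-3)/17\rfloor}$.
\end{theorem}

With a weaker constant this follows from Theorem~\ref{th:prime} and the division
bound of \cite{OA}. For completeness we include the argument of \cite{OA}, which
is short in our language.

\begin{proof}
By Theorem~\ref{th:prime}, the monoid $\RR_{n-2}$ has a model in $\B_m$. Define
$d_k$ as above. It is enough to prove that $d_{k+17}\leq d_k/2$. Call the $17$
further wires $a_1,\dots,a_8,b_1,\dots,b_8,z$. Apply Lemma~\ref{lm:reduce} to the
idempotent which cuts the first $k$ wires. This gives a reduced model of
$\RR_{17}$ with gap at least $d_{k+17}$. Using a single switch as in the previous
proof, we see that every arc has a lift whose support has at most $d_k$ elements.

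Let $x_i$ and $y_j$ be such lifts of $a_i\to z$ and $z\to b_j$, and let $e$ be an
idempotent lift of the cut of $z$. By Lemma~\ref{lm:basic}(ii), the $64$ elements
$ex_iy_je$, viewed in $\B_{\rk e}$, are supported in a common set of size at most
$16d_k$. They lift the relations $\varphi(e)\cup\{(a_i,b_j)\}$. Adding the pairs
$(a_i,b_j)$ one at a time and applying Lemma~\ref{lm:chain} to the monoid which
these elements generate, we get $32d_{k+17}\leq16d_k$.
\end{proof}

\subsection{Separating two words}

An automaton \emph{separates} two words if it accepts exactly one of them. A
two-way deterministic automaton reads its input between two endmarkers. It may
move in both directions or stay in place, its transitions may be partial, and it
accepts by reaching an accepting state. The next lemma uses the tour of a tree of
configurations from \cite{Si,LMT}, which was translated into Brauer diagrams in
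\cite{OA}.

\begin{lemma}\label{lm:automata}
If $u=v$ is an identity of $\B_{4(s+1)}$, then no two-way deterministic automaton
with $s$ states separates $u$ and $v$.
\end{lemma}

\begin{proof}
After adding one state, we may assume that the automaton accepts by leaving the
tape to the right in this state, and never leaves it otherwise. Across each
boundary between cells draw $2(s+1)$ directed wires, one for each state and
direction. Draw also a starting wire entering the cell of the left endmarker, and
an accepting wire leaving the cell of the right one. A wire entering a cell leads
to at most one wire leaving it. Group each leaving wire with all entering wires
which lead to it, and let the remaining entering wires form one-element groups.
The groups in a cell depend only on its letter.

Consider the graph whose vertices are the groups and whose edges are the wires.
Each vertex has at most one outgoing edge. Hence the component of the accepting
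wire is a tree, and it contains the starting wire if and only if the input is
accepted.

Replace every wire by two strands. In each group, order the wires cyclically and
connect the second strand of each wire with the first strand of the next. This
assigns an element of $\B_{4(s+1)}$ to every letter, and fixed diagrams to the
endmarkers. Along a tree the strands trace the boundary of a disc. So the two
strands of the accepting wire are connected with each other if and only if the
input is rejected. Acceptance thus depends only on the product of the diagrams
assigned to the letters.
\end{proof}

\begin{corollary}\label{cor:words}
For every $n\geq20$ there are two binary words which are separated by a one-way
nondeterministic automaton with $6n$ states, while every two-way deterministic
automaton separating them has at least $\frac14\,2^{\lfloor(n-3)/17\rfloor}-1$
states.
\end{corollary}

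\begin{proof}
Put $m=2^{\lfloor(n-3)/17\rfloor}-1$. By Theorem~\ref{th:relations}, some
identity $u=v$ of $\B_m$ fails for some values of its variables in $\RR_n$.

Any relation $R$ on the first $n$ of $2n$ points is a product of permutations,
arcs and cuts in $\RR_{2n}$. Namely, cut the second half, apply the arcs
$i\to n+j$ for $(i,j)\in R$, cut the first half, and interchange the halves. So
we can substitute for the variables words in four letters, which stand for two
permutations, one arc and one cut, in such a way that the two sides still differ
in $\RR_{2n}$. A pair of points belonging to only one side gives the initial and
the final state of a separating automaton with $2n$ states. Encoding the four
letters by blocks of two bits triples the number of states.

The resulting binary words are obtained from $u$ and $v$ by a substitution, so
they still form an identity of $\B_m$. By Lemma~\ref{lm:automata}, a two-way
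deterministic automaton with $s$ states can separate them only if $4(s+1)>m$.
\end{proof}

By the subset construction, the exponential order in Corollary~\ref{cor:words}
is optimal. Theorem~\ref{th:main} gives a similar statement about undirected
graphs. A word over the alphabet $\PP_n$ can be read as a layered undirected
graph with $n$ vertices on each boundary between layers.

\begin{corollary}\label{cor:graphs}
Let $c$ be as in Theorem~\ref{th:main} and let $n\geq c+3$. There are two words
over $\PP_n$ and two outer vertices which are connected in the graph of one word
but not in that of the other, such that every two-way deterministic automaton
separating the two words has at least $\frac14\,2^{\lfloor(n-3)/c\rfloor}-1$
states.
\end{corollary}

\begin{proof}
Put $m=2^{\lfloor(n-3)/c\rfloor}-1$. Take an identity of $\B_m$ which fails in
$\PP_n$, replace its variables by values for which it fails, and apply
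Lemma~\ref{lm:automata}.
\end{proof}

So Reingold's theorem \cite{Re}, which decides undirected connectivity in
deterministic logarithmic space, has no analogue for automata whose number of
states is polynomial in the width of the graph. This remains so even if the
automaton is designed for just two inputs, known in advance.

\end{document}
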